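\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{times}
\usepackage{a4wide}

\def \RR {\mathbb R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof of the linear extension theorem for Sobolev spaces on weighted trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-50pt}

\begin{abstract}
Fefferman and Klartag proved that a function on the leaves of a radially-symmetric binary tree
can be extended linearly to the whole tree, with $\dot{W}^{1,p}$-seminorm within a factor $C_p$
of the least possible. We give a short, self-contained proof. The extension is the solution of a
least-squares problem, and it is estimated by applying Jensen's inequality twice at each vertex
to a function of two variables due to Burkholder. The constant obtained is
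$\frac12 \max\{p, p/(p-1)\}$, and the same argument applies to every finite weighted tree.
\end{abstract}

\section{Introduction}
\label{sec1}

Let $V$ be the complete binary tree of height $N \geq 1$, with root $\emptyset$ and set of leaves
$\partial V$. The vertices outside $\partial V$, the root among them, are called internal.
Write $d(x)$ for the distance from $x$ to the root and $x^-$ for the parent of $x \neq \emptyset$.
Each element $x$ of $E = V \setminus \{\emptyset\}$ also serves as the name of the edge joining
$x^-$ to $x$. Fix $1 < p < \infty$ and $W_1,\ldots,W_N > 0$, and give the edge $x$ the weight
$W(x) = W_{d(x)}$. For $F: V \to \RR$ and $f: \partial V \to \RR$ put
\begin{align*}
\| F \|_{\dot{W}^{1,p}(V)} &= \Big( \sum_{x \in E} W(x) \, |F(x) - F(x^-)|^p \Big)^{1/p}, \\
\| f \|_{\dot{W}^{1,p}(\partial V)} &=
\inf \left\{ \| G \|_{\dot{W}^{1,p}(V)} \, ; \, G|_{\partial V} = f \right\}.
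\end{align*}
Throughout this note,
$$ q = \frac{p}{p-1} \qquad \text{and} \qquad \kappa = \frac{\max\{p,q\}}{2} \geq 1. $$

\begin{theorem}
There is a linear operator $H: \RR^{\partial V} \to \RR^V$ such that for every
$f: \partial V \to \RR$,
\begin{enumerate}
\item $(Hf)|_{\partial V} = f$;
\item $\| Hf \|_{\dot{W}^{1,p}(V)} \leq \kappa \, \| f \|_{\dot{W}^{1,p}(\partial V)}$.
\end{enumerate}
\label{thm_main}
\end{theorem}

This is the theorem of Fefferman and Klartag \cite[Theorem 1.1]{FK}, with a smaller constant.
Indeed, their bound is
$$ 4 p^{1/p} q^{1/q} \left( 1 + \max \{ (p-1)^{-1/p}, (q-1)^{-1/q} \} \right)
= 4 p^{1/p} q^{1/q} + 8 \kappa. $$
Moreover $\kappa \leq 2\kappa - 1 = \max\{ 1/(p-1), 1/(q-1) \}$, so the second form of their
bound holds with the universal constant equal to one. Our operator $H$ coincides with theirs;
see the first remark at the end of the note.

\medskip
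For a restricted range of weights, averaging over descendant leaves already gives a bounded
extension, by work of Bj\"orn, Bj\"orn, Gill and Shanmugalingam \cite{BBGS}. The proof in \cite{FK}
for all radial weights computes the kernel of $H$ from a random walk, splits it in two, reduces
each part to one dimension by symmetry, and applies Muckenhoupt's criterion \cite{M} twice.
Interest in the question comes from the extension problem for $\dot{W}^{2,p}(\RR^2)$; see
Carruth and Israel \cite{CI}.

\medskip
The simplest earlier proof known to us is that of Yang, Yuan and Zhao \cite[Theorem 2.1]{YYZ}.
It covers all finite weighted trees, with an unspecified constant depending on $p$, and thereby
disproves a conjecture made in \cite{FK}. They construct a height function on the tree and a
measure on the leaves, and form the conditional expectations of $f$ at every real height. Their
extension is an average of these over a sliding window of heights. They differentiate it in the
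height, bound its energy by an auxiliary integral functional of $f$, and bound that functional by
the trace seminorm using Hardy's inequality. Our argument also gives their theorem, with an
explicit constant.

\begin{theorem}
Theorem \ref{thm_main} holds, with the same $\kappa$, for every finite rooted tree with at least
one edge and arbitrary weights $W: E \to (0,\infty)$. Here $\partial V$ is the set of vertices
without children.
\label{thm_general}
\end{theorem}

The proof below imitates the case $p = 2$. There the harmonic extension is optimal because its
gradient $u$ is orthogonal to the gradient $v$ of any function vanishing on the leaves. For general
$p$ we again use a harmonic extension, but replace the product $-uv$ by a function $U(u,v)$ that is
concave in each variable separately. In place of orthogonality we get that $U(u,v)$ has a
non-positive sum over the edges, and H\"older's inequality turns this into the theorem. We need no
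formula for $H$, no continuous parameter, no description of the trace seminorm and no inequality
of Hardy type.

\medskip
The ingredients have the following sources. The edge lengths used for radial weights appear in
\cite{FK}, and the heights and measure for a general tree appear in \cite{YYZ}. The function $U$,
its concavity and the method of applying it come from Burkholder's work on martingale transforms
\cite{B1, B2}. What we add is the observation that harmonic extension on a tree has exactly the
structure which that method requires. Everything we use is proved here, apart from the
inequalities of Jensen and H\"older.

\medskip
The operator is defined in Section \ref{sec2} and estimated in Section \ref{sec3}, which completes
the proof of Theorem \ref{thm_main}. Section \ref{sec4} contains the one additional lemma needed
for Theorem \ref{thm_general}. A sum over $y^- = x$ always runs over the children $y$ of $x$.

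\section{Slopes and harmonic extension}
\label{sec2}

Define the {\it mass} and the {\it height} of a vertex $x$ by
$$ \mu(x) = 2^{-d(x)} \qquad \text{and} \qquad h(x) = \sum_{k = d(x)+1}^N (2^k W_k)^{-1/(p-1)}. $$
We shall use only the following evident properties of $\mu: V \to (0,\infty)$ and
$h: V \to [0,\infty)$.
\begin{enumerate}
\item[(a)] $h = 0$ on $\partial V$, and each edge $x$ has positive {\it length}
$\ell(x) := h(x^-) - h(x)$.
\item[(b)] $\mu(x) = \sum_{y^- = x} \mu(y)$ for each internal vertex $x$.
\item[(c)] $W(x) = \mu(x) \ell(x)^{1-p}$ for each edge $x$.
\end{enumerate}
The {\it slope} of a function $F: V \to \RR$ is
$$ \nabla F(x) = \frac{F(x) - F(x^-)}{\ell(x)} \quad (x \in E),
\qquad \qquad \nabla F(\emptyset) = 0. $$
Give the edge $x$ the measure $\nu(x) = \mu(x) \ell(x)$, and let $\| \cdot \|_p$ be the norm of
$L^p(E,\nu)$. By (c),
\begin{equation}
\| F \|_{\dot{W}^{1,p}(V)} = \| \nabla F \|_p. \label{eq_norm}
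\end{equation}

We let $Hf$ be the extension $F$ of $f$ that minimizes $\sum_{x \in E} \nu(x) |\nabla F(x)|^2$.
This quadratic form is positive definite on the functions that vanish on $\partial V$. Hence the
minimizer exists, is unique, and depends linearly on $f$. Differentiating with respect to $F(x)$
shows that $F = Hf$ is {\it harmonic}, in the sense that
\begin{equation}
\mu(x) \nabla F(x) = \sum_{y^- = x} \mu(y) \nabla F(y)
\qquad \text{for every internal vertex } x. \label{eq_harmonic}
\end{equation}

\section{A separately concave function}
\label{sec3}

In view of (\ref{eq_norm}), it remains to prove the following.

\begin{proposition}
Let $F, G: V \to \RR$ agree on $\partial V$, and suppose that $F$ satisfies (\ref{eq_harmonic}).
Then $\| \nabla F \|_p \leq \kappa \| \nabla G \|_p$.
\label{prop_main}
\end{proposition}

The tool is Burkholder's function, which we write as
$$ U(a,b) = m^p - \kappa \, m^{p-1} |a+b|, \qquad \text{where } m = \max\{|a|,|b|\}. $$
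For $p = 2$ it equals $-ab$.

\begin{lemma}[Burkholder]
The function $U: \RR^2 \to \RR$ is concave in each variable separately.
\label{lem_concave}
\end{lemma}

\begin{proof}
The function $U$ is symmetric, $U(a,0) = (1-\kappa)|a|^p$ is concave, and
$U(a,b) = |b|^p \, U(a/b,1)$ for $b \neq 0$. So it suffices to consider the continuous function
$$ \varphi(s) = U(s,1) =
\begin{cases} 1 - \kappa(1+s), & |s| \leq 1, \\
(1-\kappa)|s|^p - \kappa |s|^{p-2} s, & |s| \geq 1. \end{cases} $$
The constant $\kappa$ satisfies $p(\kappa - 1) = \kappa |p-2|$. Hence for $|s| > 1$,
\begin{align*}
\varphi'(s) &= -\kappa |s|^{p-2} \big( |p-2| \, s + p - 1 \big), \\
\varphi''(s) &= -\kappa (p-1) |s|^{p-2} \big( |p-2| + (p-2)/s \big) \leq 0.
\end{align*}
On $(-1,1)$ we have $\varphi' = -\kappa$. Since $p - 1 - |p-2| \leq 1 \leq p - 1 + |p-2|$, any jump
of $\varphi'$ at $\pm 1$ is downward. Thus $\varphi$ is concave.
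\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_main}]
Set $D = G - F$, $u = \nabla F$ and $v = \nabla D$. Let $z(x) = -D(x)/h(x)$ at internal vertices
and $z = 0$ on the leaves. Since $D$ vanishes on the leaves, $hz = -D$ on all of $V$. Consequently,
if $y$ is a child of $x$, then
\begin{equation}
h(x) = \ell(y) + h(y) \qquad \text{and} \qquad h(x) z(x) = \ell(y) v(y) + h(y) z(y).
\label{eq_split}
\end{equation}
Define
$$ P(x) = \mu(x) h(x) \, U(u(x), z(x)) \qquad (x \in V), $$
and let $x$ be an internal vertex. By (b) and (\ref{eq_harmonic}), $u(x)$ is a convex combination
of the values $u(y)$ at the children of $x$. By (\ref{eq_split}), $z(x)$ is a convex combination of
$v(y)$ and $z(y)$ for each child $y$. Jensen's inequality, in the first variable of $U$ and then
in the second, gives
\begin{equation}
P(x) \geq \sum_{y^- = x} \mu(y) h(x) \, U(u(y), z(x))
\geq \sum_{y^- = x} \Big[ \nu(y) \, U(u(y), v(y)) + P(y) \Big].
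\label{eq_jensen}
\end{equation}
Add (\ref{eq_jensen}) over all internal $x$. The terms $P$ telescope. As $P = 0$ on the leaves,
$u(\emptyset) = 0$ and $\kappa \geq 1$, we are left with
$$ \sum_{y \in E} \nu(y) \, U(u(y), v(y)) \leq P(\emptyset)
= \mu(\emptyset) h(\emptyset) (1 - \kappa) |z(\emptyset)|^p \leq 0. $$
Write $M = \max\{|u|,|v|\}$ and recall that $u + v = \nabla G$. By the last inequality, the
definition of $U$ and H\"older's inequality,
$$ \| M \|_p^p \leq \kappa \sum_{y \in E} \nu(y) M(y)^{p-1} |\nabla G(y)|
\leq \kappa \, \| M \|_p^{p-1} \| \nabla G \|_p. $$
Therefore $\| \nabla F \|_p \leq \| M \|_p \leq \kappa \| \nabla G \|_p$.
\end{proof}

Taking $F = Hf$ and the infimum over all extensions $G$ of $f$, we obtain Theorem \ref{thm_main}.

\section{Arbitrary trees}
\label{sec4}

The shape of the tree and the symmetry of the weights entered the argument only through (a), (b)
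and (c). Theorem \ref{thm_general} is thus a consequence of the next lemma. In \cite{YYZ} such
functions are obtained from a variational problem; up to normalization they are the $p$-harmonic
potential and the equilibrium measure of the tree, for which see also Arcozzi and Levi \cite{AL}.
A direct induction is enough.

\begin{lemma}
Every finite rooted tree with at least one edge and with positive weights carries functions
$\mu > 0$ and $h \geq 0$ satisfying (a), (b) and (c).
\end{lemma}

\begin{proof}
We induct on the number of edges. For a single edge $x$ take $h(\emptyset) = 1$, $h(x) = 0$ and
$\mu \equiv W(x)$. If the root has just one child $x$, and $x$ is internal, take $\mu$ and $h$ from
the subtree rooted at $x$ and put
$$ \mu(\emptyset) = \mu(x), \qquad
h(\emptyset) = h(x) + \big( \mu(x) / W(x) \big)^{1/(p-1)}. $$
If the root has several children, apply the induction hypothesis to each branch, consisting of the
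root, one child, and the descendants of that child. Properties (a), (b) and (c) survive the
substitution $(\mu, h) \mapsto (c^{p-1} \mu, c h)$ for $c > 0$, so we may arrange that
$h(\emptyset) = 1$ in every branch. Now glue the branches together and define $\mu(\emptyset)$
by (b).
\end{proof}

\bigskip
\noindent {\it Remarks.}\nopagebreak
\begin{enumerate}
\item Equation (\ref{eq_harmonic}) says that $Hf$ is harmonic for the reversible random walk with
edge conductances $\mu/\ell$. In the setting of Theorem \ref{thm_main}, write
$\ell_k = (2^k W_k)^{-1/(p-1)}$. The depth of the walk then moves on $\{0,\ldots,N\}$ with
resistance $\ell_k$ between $k-1$ and $k$. Started at $s$, it reaches $N$ before $s-1$ with
probability $\ell_s / \sum_{k=s}^N \ell_k$. This is the condition that defines the walk in
\cite[Section 1]{FK}, so $H$ is the operator constructed there. By uniqueness of the minimizer,
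$H$ preserves constants and commutes with the symmetries of the tree.

\item Here is why Burkholder's function is the natural one to use. Let $S(x)$ be the set of edges
below the vertex $x$. Starting from $E = S(\emptyset)$, alternate between two kinds of refinement:
split $S(x)$ into the sets $\{y\} \cup S(y)$ with $y^- = x$, and split $\{y\} \cup S(y)$ into
$\{y\}$ and $S(y)$. The $\nu$-averages of $u$ and $v$ are $u(x)$ and $z(x)$ over $S(x)$, and
$u(y)$ and $z(x)$ over $\{y\} \cup S(y)$. So the average of $u$ changes only at steps of the first
kind, and that of $v$ only at steps of the second kind. In other words, $\nabla F$ is a martingale
transform of $\nabla G$ with multipliers $0$ and $1$. In the variables $X = a+b$ and $Y = a-b$, the
function $2^p U$ takes the familiar form $(|Y| - (2\kappa - 1)|X|)(|X| + |Y|)^{p-1}$ of \cite{B2}.

\item The constant $\kappa$ equals $1$ at $p = 2$, which is optimal. We make no claim of
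optimality for other values of $p$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AL} Arcozzi, N., Levi, M., {\it Equilibrium measures on trees.} arXiv:1811.05194.

\bibitem{BBGS} Bj\"orn, A., Bj\"orn, J., Gill, J. T., Shanmugalingam, N.,
{\it Geometric analysis on Cantor sets and trees.} J. Reine Angew. Math., Vol. 725, (2017), 63--114.

\bibitem{B1} Burkholder, D. L., {\it Boundary value problems and sharp inequalities for martingale
transforms.} Ann. Probab., Vol. 12, no. 3, (1984), 647--702.

\bibitem{B2} Burkholder, D. L., {\it Sharp inequalities for martingales and stochastic integrals.}
Ast\'erisque, Vol. 157--158, (1988), 75--94.

\bibitem{CI} Carruth, J., Israel, A., {\it The Sobolev extension problem on trees and in the plane.}
arXiv:2406.12097.

\bibitem{FK} Fefferman, C., Klartag, B., {\it Linear extension operators for Sobolev spaces on
radially symmetric binary trees.} Adv. Nonlinear Stud., Vol. 23, no. 1, (2023), 20220075.
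arXiv:2301.13792.

\bibitem{M} Muckenhoupt, B., {\it Hardy's inequality with weights.} Studia Math., Vol. 44, (1972),
31--38.

\bibitem{YYZ} Yang, D., Yuan, W., Zhao, Y., {\it Planar Sobolev extension and trace.}
arXiv:2612.16956, (2026).

\end{thebibliography}
\end{document}
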